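\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\scf}{\mathcal{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gram}{Gram}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title{Heights and component groups of abelian varieties of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the component groups of a semistable abelian variety by its height, with the constant $4\pi$ in every dimension over complex function fields, and $4\pi+\epsilon$ over number fields. No constant below $12$ is possible. Over complex function fields this extends Szpiro's discriminant inequality to all dimensions, with $2\pi$ in place of $6$.
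\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem in the arithmetic of abelian varieties is to compare the height with the amount of bad reduction. The comparison has two directions. Upper bounds for the height in terms of the conductor are theorems over complex function fields and conjectures over number fields. In the other direction, one wants to know how much each bad fibre contributes to the height. For elliptic curves the answer is given by the modular discriminant. In higher dimension no single modular form plays this role, and the known constants get worse as the dimension grows. In this paper we prove a lower bound whose constant is independent of the dimension and is within five percent of the best possible.

\subsection{Elliptic curves}

Let $C$ be a smooth projective complex curve of genus $b$, and let $E$ be a non-isotrivial semistable elliptic curve over $\bc(C)$ with $s$ bad fibres. Write $h(E)$ for the degree of the Hodge bundle and $\Phi_x$ for the component group of the N\'eron model at $x$. Then
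\begin{equation}\label{eq:elliptic}
\sum_{x\ \mathrm{bad}}|\Phi_x|=12\,h(E)\leq 6\,(2b-2+s).
\end{equation}
The left-hand side is the degree of the minimal discriminant, and the resulting bound for it is Szpiro's inequality \cite{Szp90}.

Now let $A$ be a semistable abelian variety of dimension $g$. Let $r_x$ be the toric rank of its fibre at $x$, and put
\[
\delta_x(A)=r_x\,|\Phi_x|^{1/r_x},
\]
with $\delta_x(A)=0$ at places of good reduction. This is the natural replacement for the order of the discriminant. Under base change it is multiplied by the ramification index, and $\delta_x(A^n)=n\,\delta_x(A)$. Thus $\sum_x\delta_x(A)$ scales exactly as the height does, and one can ask for the smallest $c$ such that
\begin{equation}\label{eq:problem}
\sum_x\delta_x(A)\leq c\cdot h(A).
\end{equation}
Powers of elliptic curves show that $c\geq 12$ in every dimension.

\subsection{Earlier work}

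The inequality in \eqref{eq:elliptic} between height and conductor was extended to abelian varieties by Faltings and Deligne; see \cite{Del87}. Bounds for component groups in terms of the height, with constants depending on $g$, appear in the work of Hindry and Pacheco \cite{HP16}. Shepherd-Barron's description of the nef cone of the perfect cone compactification \cite{SB06} gives an inequality with the constant $12$. It controls only the minimum of the monodromy pairing at each place, and so loses a factor of $g$ on $E^g$.

The strongest information on \eqref{eq:problem} known to us comes from the formula of de Jong and Shokrieh \cite{dJS22} and its function field analogue. There, each bad place contributes to the height the second moment of the Voronoi cell of the monodromy lattice. This equals $G_x\cdot\delta_x(A)$, where $G_x$ is the normalized second moment of \cite[Chapter 2]{CS99}. Comparison with a ball gives $G_x>1/(2\pi e)$, so that \eqref{eq:problem} holds with
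\[
c=2\pi e=17.07\ldots.
\]
This is the limit of that argument, since the infimum of the normalized second moment over all lattices is $1/(2\pi e)$ \cite{ZF96}.

\subsection{Main results}

We prove \eqref{eq:problem} with $c=4\pi=12.56\ldots$.

\begin{Thm}\label{thm:main}
Let $A$ be a semistable abelian variety of any dimension over $\bc(C)$. Then
\[
\sum_{x\ \mathrm{bad}} r_x\,|\Phi_x|^{1/r_x}\leq 4\pi\, h(A).
\]
\end{Thm}

Let $f(A)=\sum_x r_x$ be the degree of the conductor. Let $g'$ be the dimension of $A$ minus that of its $\bc(C)/\bc$-trace, and let $\rho(A)$ be the Mordell--Weil rank modulo the trace.

\begin{Cor}\label{cor:szpiro}
For $A$ as in Theorem \ref{thm:main}, the following hold.
\begin{enumerate}
\item $\sum_x\delta_x(A)\leq 2\pi\,\bigl(g'(2b-2)+f(A)-\rho(A)\bigr)$.
\item $f(A)\leq 4\pi\,h(A)$, and $\rho(A)\leq (4\pi-2)\,h(A)+g'(2b-2)$.
\item If $b\leq 1$ and $h(A)>0$, then some bad fibre satisfies $|\Phi_x|\leq(2\pi)^{r_x}$.
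\end{enumerate}
\end{Cor}

For elliptic curves the classical constants in (1) and (2) are $6$, $12$ and $10$. Theorem \ref{thm:main} also has an unconditional arithmetic counterpart. Here $h_F$ is the Faltings height and $\Phi_v$ is the geometric component group.

\begin{Thm}\label{thm:arith}
For every $g\geq1$ and $\epsilon>0$ there is a constant $B(g,\epsilon)$ with the following property. For every number field $K$ and every semistable abelian variety $A$ of dimension $g$ over $K$,
\[
\frac{1}{[K:\bq]}\sum_{v\ \mathrm{bad}} r_v\,|\Phi_v|^{1/r_v}\log Nv\leq(4\pi+\epsilon)\,h_F(A)+B(g,\epsilon).
\]
\end{Thm}

For principally polarized varieties we prove both theorems with $\delta_x$ replaced by a finer invariant $\sigma(Q_x)\geq\delta_x$ of the monodromy pairing $Q_x$. Our local term does not dominate that of \cite{dJS22} for every lattice: theirs is larger for $\bZ^r$. Ours is larger whenever $G_x<1/(4\pi)$, which already happens for the body-centred cubic lattice in rank three.

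We do \emph{not} determine the best constant in general. Our results place it in the interval $[12,4\pi]$. For principally polarized varieties of dimension at most three, we show that it is $12$.

The proof uses no theta functions. We modify the Hodge metric by a function of the Harder--Narasimhan slopes of the period lattice, in the sense of Stuhler \cite{Stu76} and Grayson \cite{Gra84}. The new metric still has semipositive curvature, and it has a point mass at each bad fibre. Moving curvature to a point or a cusp by a radial potential is a method of Hwang and To \cite{HT02} and of Bakker and Tsimerman \cite{BT18}. The difficulty on Siegel space is that cusps of different ranks overlap. The slopes let us treat all of them at once, with no loss depending on $g$.

\subsection{Structure of this paper}

Section \ref{sec:lattices} collects facts about Euclidean lattices and defines $\sigma$. In Section \ref{sec:potential} we introduce the potential and state that it is plurisubharmonic; the proof is postponed to Section \ref{sec:psh}. Function fields are treated in Section \ref{sec:function fields} and number fields in Section \ref{sec:number fields}. Section \ref{sec:optimal} concerns the optimal constant.

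\subsection{Notation}

\begin{itemize}
\item $\fH_g$ is the Siegel upper half space, and $Y=\im\tau$ for $\tau\in\fH_g$.
\item $Y_{>k}$ is the submatrix of $Y$ with rows and columns $k+1,\ldots,g$. The empty matrix has determinant $1$.
\item For real symmetric matrices, $S\leq S'$ (respectively $S<S'$) means that $S'-S$ is positive semidefinite (respectively definite).
\item $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so that $dd^c\log|t|^2$ is the unit mass at $t=0$.
\item All sublattices are primitive.
\end{itemize}

\section{Slopes of Euclidean lattices}\label{sec:lattices}

\subsection{The canonical polygon}

Let $L$ be a Euclidean lattice of rank $n$. For a sublattice $W$, put
\[
d_W=-\log\det\Gram(W),
\]
with $d_0=0$. The \emph{canonical polygon} of $L$ is the upper boundary of the convex hull of the points $(\rk W,d_W)$. Its slope on $[j-1,j]$ is denoted $\ell_j(L)$, so that $\ell_1(L)\geq\cdots\geq\ell_n(L)$. The lattice is \emph{semistable} if all slopes are equal. Quotients and duals carry the induced metrics.

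We use the following standard facts (\cite{Stu76}, \cite{Gra84}).

\begin{Prop}\label{prop:HN}
\leavevmode
\begin{enumerate}
\item For each $a\in\br$, only finitely many sublattices satisfy $d_W\geq a$.
\item Each vertex of the canonical polygon comes from a unique sublattice. These sublattices form a flag, called the canonical flag.
\item The canonical flag is the only flag whose successive quotients are semistable with strictly decreasing slopes.
\item The slopes of the dual lattice are the numbers $-\ell_j(L)$. The slopes of an orthogonal sum are those of the summands, taken together.
\end{enumerate}
\end{Prop}

The canonical polygon depends continuously on the metric. Indeed, if two quadratic forms have ratio between $e^{-\eta}$ and $e^{\eta}$, then the two values of each $d_W$ differ by at most $n\eta$.

We also need the Tomi\'c--Weyl inequality \cite{MOA11}. Let $(a_j)$ and $(a'_j)$ be nonincreasing sequences of length $r$, with $\sum_{j\leq k}a_j\leq\sum_{j\leq k}a'_j$ for all $k\leq r$. Then
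\begin{equation}\label{eq:majorization}
\sum_{j\leq r}F(a_j)\leq\sum_{j\leq r}F(a'_j)
\end{equation}
for every convex nondecreasing function $F$.

\subsection{The invariant $\sigma$}

\begin{Def}
Let $S$ be a positive definite real symmetric $r\times r$ matrix. Let $\Lambda_S$ be $\bZ^r$ with Gram matrix $S^{-1}$. We put
\[
\sigma(S)=\sum_{j=1}^r\exp\ell_j(\Lambda_S).
\]
\end{Def}

This depends only on the $\GL_r(\bZ)$-class of $S$.

\begin{Lem}\label{lem:sigma}
The function $\sigma$ is continuous and homogeneous of degree one. Moreover:
\begin{enumerate}
\item $\sigma(S\oplus S')=\sigma(S)+\sigma(S')$;
\item $\sigma(S)\leq\sigma(S')$ if $S\leq S'$;
\item $\sigma(S)\geq r(\det S)^{1/r}$, with equality if $\Lambda_S$ is semistable;
\item if $S>I$, then all slopes of $\Lambda_S$ are positive.
\end{enumerate}
\end{Lem}

\begin{proof}
Continuity follows from that of the polygon. Replacing $S$ by $aS$ adds $\log a$ to each slope, which gives homogeneity. Part (1) follows from Proposition \ref{prop:HN}(4). If $S\leq S'$, then each $d_W$ is at least as large for $S'$ as for $S$, and \eqref{eq:majorization} gives (2). The slopes add up to $\log\det S$, so (3) is the inequality of arithmetic and geometric means.

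For (4), the dual of $\Lambda_S$ is $\bZ^r$ with Gram matrix $S$. When $S>I$, each of its nonzero sublattices has Gram determinant greater than $1$. Hence its slopes are negative, and those of $\Lambda_S$ are positive.
\end{proof}

\subsection{Period lattices}

For $\tau\in\fH_g$, let $L_\tau=\bZ^g+\tau\bZ^g\subset\bc^g$. The Hermitian form with matrix $Y^{-1}$ has as its real part a Euclidean metric on $L_\tau$, and as its imaginary part a unimodular symplectic form. We regard $L_\tau$ as a fixed symplectic lattice $L$ with a varying metric. Then each $d_W$ is a smooth function on $\fH_g$, and $d_L=0$. The isometry class of $L_\tau$ depends only on the $\Sp_{2g}(\bZ)$-orbit of $\tau$.

\begin{Lem}\label{lem:isotropic}
Let $W$ be the member of the canonical flag of $L_\tau$ whose rank is the number of positive slopes. Then $W$ is isotropic.
\end{Lem}

\begin{proof}
The symplectic form identifies $L_\tau$ isometrically with its dual. For a sublattice $V$, it identifies the symplectic complement $V^\perp$ with the dual of $L/V$. Hence $d_{V^\perp}=d_V-d_L=d_V$. So the canonical polygon is symmetric about $g$, and by Proposition \ref{prop:HN}(2) the canonical flag is stable under $V\mapsto V^\perp$. By symmetry there are at most $g$ positive slopes. Thus $W$ and $W^\perp$ belong to one flag and $\rk W\leq\rk W^\perp$. It follows that $W\subset W^\perp$.
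\end{proof}

For $k\leq g$, let $E_k\subset\bZ^g\subset L$ be spanned by the first $k$ standard basis vectors. Its Gram matrix is the upper left $k\times k$ block of $Y^{-1}$. This is the inverse of the Schur complement $S_k$ of $Y_{>k}$ in $Y$. Therefore
\begin{equation}\label{eq:Ek}
E_k\simeq\Lambda_{S_k},\qquad d_{E_k}=\log\det S_k=\log\det Y-\log\det Y_{>k}.
\end{equation}

\section{A potential on Siegel space}\label{sec:potential}

From now on, $F$ denotes the function
\[
F(s)=\begin{cases}e^s-1-s,& s\geq0,\\ 0,& s\leq 0.\end{cases}
\]
It is convex, nonnegative and nondecreasing, and its derivative is locally Lipschitz.

\begin{Def}
For $\tau\in\fH_g$, we put
\[
\Psi(\tau)=\sum_{j=1}^{2g}F(\ell_j(L_\tau)),\qquad u(\tau)=-\log\det Y-\Psi(\tau).
\]
\end{Def}

The function $\Psi$ is continuous and $\Sp_{2g}(\bZ)$-invariant. Hence, for $\gamma=\left(\begin{smallmatrix}*&*\\ c&d\end{smallmatrix}\right)\in\Sp_{2g}(\bZ)$,
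\begin{equation}\label{eq:automorphy}
u(\gamma\tau)=u(\tau)+\log|\det(c\tau+d)|^2.
\end{equation}

\begin{Thm}\label{thm:psh}
The function $u$ is plurisubharmonic on $\fH_g$.
\end{Thm}

We prove this in Section \ref{sec:psh}, using only Section \ref{sec:lattices} and \eqref{eq:automorphy}. The next lemma describes $u$ near the boundary.

\begin{Lem}\label{lem:boundary}
Let $1\leq r\leq g$, and suppose that $S_r>I$. Then
\[
u(\tau)\leq r-\sigma(S_r)-\log\det Y_{>r}.
\]
Equality holds if $r=g$.
\end{Lem}

\begin{proof}
The canonical polygon of $E_r$ lies on or below that of $L_\tau$. Using \eqref{eq:majorization} and $F\geq0$, and then Lemma \ref{lem:sigma}(4), we obtain
\[
\Psi(\tau)\geq\sum_{j\leq r}F(\ell_j(E_r))=\sigma(S_r)-r-\log\det S_r.
\]
Together with \eqref{eq:Ek}, this gives the inequality.

If $r=g$, then $L/E_g$ is isometric to the dual of $E_g$, so its slopes are negative. By Proposition \ref{prop:HN}(3), the canonical flag of $L_\tau$ is obtained by joining those of $E_g$ and $L/E_g$. So the positive slopes of $L_\tau$ are exactly the slopes of $E_g$, and equality holds.
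\end{proof}

Let $\mathcal{C}_g$ be the cone of positive semidefinite real quadratic forms on $\bZ^g$ whose radical is defined over $\bq$. Each $Q\in\mathcal{C}_g$ is $\GL_g(\bZ)$-equivalent to $Q_0\oplus0$ with $Q_0$ positive definite. We put $\sigma(Q)=\sigma(Q_0)$, and $\sigma(0)=0$.

\begin{Cor}\label{cor:concave}
The function $\sigma$ is concave on $\mathcal{C}_g$. It is continuous on every polyhedral cone contained in $\mathcal{C}_g$.
\end{Cor}

\begin{proof}
On the tube domain $Y>I$, Lemma \ref{lem:boundary} gives $u=g-\sigma(Y)$. A plurisubharmonic function that depends only on $Y$ is convex in $Y$. So $\sigma$ is concave on $\{Y>I\}$, and by homogeneity it is concave on all positive definite matrices.

For $Q=Q_0\oplus0$, Lemma \ref{lem:sigma} gives $\sigma(Q)=\lim_{\eta\downarrow0}\sigma(Q+\eta I)$. By \cite[Theorem 7.5]{Roc70}, $\sigma$ therefore agrees on $\mathcal{C}_g$ with the upper semicontinuous hull of its restriction to the positive definite matrices. This hull is concave, and it is continuous on polyhedral subsets of its domain \cite[Theorem 10.2]{Roc70}.
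\end{proof}

\section{Function fields}\label{sec:function fields}

Let $A$ be a semistable abelian variety over $\bc(C)$. Let $\omega$ be the determinant of the bundle of invariant differentials of its N\'eron model, so that $h(A)=\deg\omega$.

\subsection{Local description}

Suppose that $A$ is principally polarized. We recall the analytic form of a semistable degeneration (\cite[Expos\'e IX]{SGA7}, \cite[Chapters II and III]{FC90}). Let $x$ be a bad place with local parameter $t$, and put $r=r_x$. In a suitable symplectic basis, the period matrix near $x$ is
\begin{equation}\label{eq:period}
\tau(t)=\frac{\log t}{2\pi i}\begin{pmatrix}Q_x&0\\0&0\end{pmatrix}+\tau_0(t).
\end{equation}
Here:
\begin{itemize}
\item $Q_x$ is the monodromy pairing, a positive definite integral $r\times r$ matrix with $\det Q_x=|\Phi_x|$;
\item $\tau_0$ is holomorphic at $t=0$, and $(\im\tau_0(0))_{>r}$ is positive definite;
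\item the form $dz_1\wedge\cdots\wedge dz_g$ on $\bc^g/L_{\tau(t)}$ extends to a generator of $\omega$ at $x$.
\end{itemize}
In particular, $\sigma(Q_x)\geq\delta_x(A)$ by Lemma \ref{lem:sigma}(3).

\subsection{The main inequality}

\begin{Thm}\label{thm:fine}
If $A$ is semistable and principally polarized, then
\[
\sum_x\sigma(Q_x)\leq4\pi\,h(A).
\]
\end{Thm}

\begin{proof}
On the locus of good reduction, define
\[
\|dz_1\wedge\cdots\wedge dz_g\|^2=e^{-u(\tau)}.
\]
A change of symplectic basis divides $dz_1\wedge\cdots\wedge dz_g$ by $\det(c\tau+d)$. By \eqref{eq:automorphy}, the formula therefore defines a continuous Hermitian metric on $\omega$ over this locus. The period map is holomorphic, so by Theorem \ref{thm:psh} the local weights $u(\tau(t))$ are subharmonic.

Let $x$ be a bad place, and put $s=-\frac{1}{2\pi}\log|t|$. By \eqref{eq:period}, the matrix $Y_{>r}$ has a positive definite limit as $t\to0$, and the off-diagonal blocks of $Y$ are bounded. Hence $S_r=sQ_x+O(1)$. So there is a constant $a$ such that $S_r\geq(s-a)Q_x>I$ for small $t$. Lemmas \ref{lem:boundary} and \ref{lem:sigma} now give
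\[
u(\tau(t))\leq-s\,\sigma(Q_x)+O(1)=\frac{\sigma(Q_x)}{4\pi}\log|t|^2+O(1).
\]
The function $u(\tau(t))$ is single-valued, by \eqref{eq:automorphy}. Thus $u(\tau(t))-\frac{\sigma(Q_x)}{4\pi}\log|t|^2$ is subharmonic and bounded above on a punctured disc, and it extends subharmonically across $t=0$.

We have obtained a singular metric on $\omega$ over all of $C$. Its curvature $dd^cu$ is a positive measure, with mass at least $\sigma(Q_x)/4\pi$ at each bad place $x$. The total mass is $\deg\omega$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Zarhin's trick \cite{Zar85}, the variety $A'=(A\times A^\vee)^4$ has a principal polarization. The dual $A^\vee$ is semistable, with the same toric ranks as $A$ and with component groups of the same orders \cite[Expos\'e IX]{SGA7}. Hence
\begin{equation}\label{eq:zarhin}
\delta_x(A')=8r_x\bigl(|\Phi_x|^8\bigr)^{1/(8r_x)}=8\,\delta_x(A).
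\end{equation}
In residue characteristic zero, an isogeny induces an isomorphism on the Lie algebras of the N\'eron models. So $h(A')=8h(A)$. Now apply Theorem \ref{thm:fine} to $A'$.
\end{proof}

\subsection{The conductor}

The following form of the Arakelov inequality is known. We recall how it follows from \cite{Zuc79}.

\begin{Lem}\label{lem:arakelov}
We have $2h(A)+\rho(A)\leq g'(2b-2)+f(A)$.
\end{Lem}

\begin{proof}
All terms are unchanged by isogenies and by removing a constant factor. So we may assume that the trace is zero and $g'=g$. Let $V$ be the local system of first cohomology groups on the locus of good reduction, and let $j$ be the inclusion of this locus in $C$. Then $H^0$ and $H^2$ of $j_*V$ vanish. The stalk of $j_*V$ at $x$ has dimension $2g-r_x$, so
\[
\dim H^1(C,j_*V)=2g(2b-2)+f(A).
\]
Let $\mathcal{L}$ be the Lie algebra of the N\'eron model of $A^\vee$. It has rank $g$ and degree $-h(A)$. By \cite{Zuc79}, the group $H^i(C,j_*V)$ carries a Hodge structure of weight $i+1$, whose $(0,i+1)$-part is $H^i(C,\mathcal{L})$. Thus $H^0(C,\mathcal{L})=0$, and the Riemann--Roch theorem gives $h^{0,2}=h(A)+g(b-1)$. Therefore
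\[
h^{1,1}=g(2b-2)+f(A)-2h(A).
\]
Since the trace is zero, taking the class of a section embeds $A(\bc(C))\otimes\bq$ in the space of rational classes of type $(1,1)$. Hence $\rho(A)\leq h^{1,1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:szpiro}]
Part (1) combines Theorem \ref{thm:main} with Lemma \ref{lem:arakelov}. Since $r_x\leq\delta_x(A)$, Theorem \ref{thm:main} gives $f(A)\leq4\pi h(A)$. Substituting this in Lemma \ref{lem:arakelov} completes (2). In the situation of (3), Lemma \ref{lem:arakelov} shows that $f(A)>0$, and (1) gives
\[
\sum_{x\ \mathrm{bad}}r_x\bigl(|\Phi_x|^{1/r_x}-2\pi\bigr)\leq0.
\]
So some term of this nonempty sum is at most $0$.
\end{proof}

\section{Number fields}\label{sec:number fields}

Theorem \ref{thm:fine} holds on every curve in the moduli space, and not only on sufficiently general ones. This is what allows us to pass to all algebraic points.

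\begin{Prop}\label{prop:transfer}
Fix $g$ and $c>0$. Suppose that $\sum_x\sigma(Q_x)\leq c\,h(A)$ for all semistable principally polarized $A$ of dimension $g$ over function fields of complex curves. Then, for every $\epsilon>0$ and every semistable principally polarized $A$ of dimension $g$ over a number field $K$,
\[
\frac{1}{[K:\bq]}\sum_v\sigma(Q_v)\log Nv\leq(c+\epsilon)\,h_F(A)+O_{g,c,\epsilon}(1).
\]
\end{Prop}

\begin{proof}
Fix $0<\eta<1$. We first approximate $\sigma$ by a boundary divisor. An admissible rational polyhedral decomposition of $\mathcal{C}_g$ has finitely many cones modulo $\GL_g(\bZ)$. On a compact cross-section of each cone, $\sigma$ is positive and, by Corollary \ref{cor:concave}, uniformly continuous. Choose a sufficiently fine smooth projective admissible decomposition $\Sigma$. Assign to the primitive generators of its rays rational values slightly below the values of $\sigma$, in a $\GL_g(\bZ)$-invariant way, and extend linearly on each cone. The resulting function $p$ satisfies
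\begin{equation}\label{eq:approx}
(1-\eta)\,\sigma\leq p\leq\sigma.
\end{equation}
The first inequality comes from uniform continuity and the second from concavity.

We use the following facts from \cite[IV.5, IV.6 and V.5]{FC90}. The decomposition $\Sigma$ defines a compactification over $\bZ$ of the moduli stack, carrying a semiabelian scheme and its Hodge line bundle $\omega$. The function $p$ defines an effective $\bq$-divisor $D$ supported on the boundary. At a point with values in a discrete valuation ring, whose generic fibre is abelian with monodromy pairing $Q$, the multiplicity of $D$ is $p(Q)$. For $n\geq3$, the corresponding compactification with full level $n$ is a projective scheme over $\bZ[1/n,\zeta_n]$.

Let $X$ be the compactification of level $12$ over $\overline{\bq}$, and let $X^\circ$ be its interior. We keep the names $\omega$ and $D$ for their pullbacks to $X$, and choose Weil heights $h_\omega\geq0$ and $h_D$. Let $c'$ be a rational number with $c<c'<c+\eta$. We claim that
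\begin{equation}\label{eq:heights}
h_D\leq c'h_\omega+O(1)\qquad\text{on }X^\circ(\overline{\bq}).
\end{equation}

Let $Z\subset X$ be an irreducible closed subvariety of positive dimension that meets $X^\circ$, and let $\tilde Z$ be a resolution. By the hypothesis and \eqref{eq:approx}, the class $c\,\omega-D$ has nonnegative degree on each complex curve in $\tilde Z$ that does not lie over the boundary. In particular it is nonnegative on all covering families of curves, so it is pseudo-effective by \cite[Theorem 0.2]{BDPP13}. The class $\omega$ is big on $\tilde Z$, because it comes from an ample class on the minimal compactification under a generically finite map. Hence $c'\omega-D$ is big on $\tilde Z$, and some positive multiple of it is effective. It follows that $c'h_\omega-h_D$ is bounded below on a dense open subset of $Z$. Noetherian induction now proves \eqref{eq:heights}.

The inequality to be proved is unchanged by finite extensions of $K$. So we may assume that $A$ defines a point $P\in X^\circ(K)$. The divisor $D$ is pulled back both from level $3$ and from level $4$. The model of level $3$ shows that the numbers $p(Q_v)\log Nv$ are local heights for $D$ at the places $v\nmid3$. The model of level $4$ shows the same at the places $v\mid3$. The archimedean local heights are bounded below, since $D$ is effective. Therefore
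\[
\frac{1}{[K:\bq]}\sum_v p(Q_v)\log Nv\leq h_D(P)+O(1).
\]
Finally, Faltings' comparison theorem (\cite{Fal83}, \cite[V.4]{FC90}) states that
\[
|h_F(A)-h_\omega(P)|=O\bigl(\log(2+h_\omega(P))\bigr).
\]
So $h_\omega(P)\leq(1+\eta)h_F(A)+O(1)$. Combining these estimates with \eqref{eq:approx} and \eqref{eq:heights}, we obtain the required inequality with coefficient $c'(1+\eta)/(1-\eta)$. For small $\eta$ this is less than $c+\epsilon$. Since $h_F$ is bounded below in each dimension, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arith}]
By Theorem \ref{thm:fine}, Proposition \ref{prop:transfer} applies in dimension $8g$ with $c=4\pi$. We apply it to $A'=(A\times A^\vee)^4$. Formula \eqref{eq:zarhin} holds at each finite place, and $\sigma(Q_v)\geq\delta_v(A')$. Moreover $h_F(A')=8h_F(A)$, because dual abelian varieties have the same Faltings height \cite{Ray85}. Dividing by $8$ gives the theorem.
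\end{proof}

\begin{Rem}
The Noetherian induction gives no explicit value for $B(g,\epsilon)$. In this respect the bound that follows from \cite{dJS22} is better, since its additive constant is explicit.
\end{Rem}

\section{Plurisubharmonicity}\label{sec:psh}

We now prove Theorem \ref{thm:psh}. There are two things to check. The walls along which the canonical flag changes must contribute nothing to $dd^cu$, and away from the walls $dd^cu$ must be semipositive.

\subsection{Two lemmas}

We write $C^{1,1}$ for the class of differentiable functions with Lipschitz differential.

\begin{Lem}\label{lem:gluing}
Let $U\subset\br^n$ be a convex open set, covered by finitely many relatively closed subsets $U_a$. Let $f_a\in C^{1,1}(U)$, and suppose that $f_a=f_{a'}$ and $df_a=df_{a'}$ at each point of $U_a\cap U_{a'}$. Let $f$ be the function equal to $f_a$ on $U_a$. Then $f\in C^{1,1}(U)$, and the Hessians of $f$ and $f_a$ agree almost everywhere on $U_a$.
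\end{Lem}

\begin{proof}
Fix $x\in U$. Since the $U_a$ are closed and finite in number, every $y$ close to $x$ lies in some $U_a$ that also contains $x$. It follows that $f$ is differentiable at $x$, with $df(x)=df_a(x)$ whenever $x\in U_a$. It also follows that $|df(y)-df(x)|\leq M|y-x|$ for $y$ close to $x$, where $M$ is a common Lipschitz constant of the $df_a$. As $U$ is convex, $df$ is $M$-Lipschitz.

The Lipschitz map $df-df_a$ vanishes on $U_a$. So its derivative vanishes at each density point of $U_a$ where it exists, and hence almost everywhere on $U_a$.
\end{proof}

The second lemma is a classical inequality of Bergstr\"om and Ky Fan.

\begin{Lem}\label{lem:bergstrom}
For $0\leq j<k\leq g$, the function
\[
Y\mapsto\left(\frac{\det Y_{>j}}{\det Y_{>k}}\right)^{1/(k-j)}
\]
is concave on the positive definite matrices.
\end{Lem}

\begin{proof}
The quotient of determinants is $\det T(Y)$, where $T(Y)$ is the Schur complement of $Y_{>k}$ in $Y_{>j}$. As a quadratic form,
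\[
T(Y)[v]=\min_w\, Y_{>j}[(v,w)].
\]
This is a minimum of linear functions of $Y$, so $T$ is concave for the order $\leq$. The function $\det^{1/(k-j)}$ is increasing and concave on positive definite matrices of size $k-j$. Hence the composite is concave.
\end{proof}

\subsection{Regularity}

Let $U$ be an open ball with compact closure in $\fH_g$. For a flag
\[
\scf:\ 0=W_0\subset W_1\subset\cdots\subset W_m=L,
\]
put
\[
n_i=\rk W_i-\rk W_{i-1},\qquad \mu_i=\frac{d_{W_i}-d_{W_{i-1}}}{n_i},\qquad f_\scf=\sum_{i=1}^m n_iF(\mu_i).
\]
The functions $\mu_i$ are smooth on $\fH_g$, so $f_\scf\in C^{1,1}(U)$. Let $U_\scf$ be the set of $\tau\in U$ for which the polygon through the points $(\rk W_i,d_{W_i}(\tau))$ is the canonical polygon. These sets are closed in $U$, they cover $U$, and $\Psi=f_\scf$ on $U_\scf$.

\begin{Lem}\label{lem:regular}
The function $\Psi$ lies in $C^{1,1}(U)$. For almost every $\tau\in U$, its Hessian at $\tau$ is that of $f_\scf$, where $\scf$ is the canonical flag of $L_\tau$.
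\end{Lem}

\begin{proof}
The canonical polygon is concave and vanishes at both ends. So if $\tau\in U_\scf$, then $d_W(\tau)\geq0$ for every $W$ in $\scf$. The metrics attached to the points of $U$ are uniformly equivalent. By Proposition \ref{prop:HN}(1), only finitely many $U_\scf$ are therefore nonempty.

Let $\tau\in U_\scf$. By Proposition \ref{prop:HN}(2), the flag $\scf$ refines the canonical flag $\scf_0$ of $L_\tau$. We have
\[
df_\scf=\sum_iF'(\mu_i)\,d\bigl(d_{W_i}-d_{W_{i-1}}\bigr).
\]
Between two consecutive members of $\scf_0$, the numbers $\mu_i(\tau)$ are all equal. So at $\tau$ the sum telescopes to $df_{\scf_0}(\tau)$. Thus both the value and the differential of $f_\scf$ at $\tau$ are independent of $\scf$, and Lemma \ref{lem:gluing} applies.
\end{proof}

\subsection{The Levi form}

\begin{proof}[Proof of Theorem \ref{thm:psh}]
By Lemma \ref{lem:regular}, $u$ is locally $C^{1,1}$. Its distributional second derivatives are therefore its almost everywhere second derivatives. So it suffices to show that $dd^cu\geq0$ at almost every $\tau\in U$.

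For any of the finitely many flags above, the differential of $F(\mu_i)$ is Lipschitz and vanishes on $\{\mu_i\leq0\}$. Hence the Hessian of $F(\mu_i)$ vanishes almost everywhere on that set. We discard the corresponding null sets, together with the null set of Lemma \ref{lem:regular}.

Let $\tau$ be one of the remaining points and let $\scf$ be its canonical flag. Let $\mu_1,\ldots,\mu_q$ be those slopes of $\scf$ that are positive at $\tau$; we allow $q=0$. For $i\leq q$ we have $F(\mu_i)=e^{\mu_i}-1-\mu_i$ near $\tau$. Also $\sum_{i\leq q}n_i\mu_i=d_{W_q}$. So, at $\tau$,
\begin{equation}\label{eq:levi}
dd^cu=\sum_{i\leq q}n_i\,dd^c\bigl(-e^{\mu_i}\bigr)+dd^c\bigl(d_{W_q}-\log\det Y\bigr).
\end{equation}

By Lemma \ref{lem:isotropic}, the sublattice $W_q$ is isotropic. Every basis of a primitive isotropic sublattice extends to a symplectic basis of $L$. A change of symplectic basis acts holomorphically on $\fH_g$ and changes $\log\det Y$ by a pluriharmonic function. We may therefore assume that $W_i=E_{k_i}$ for $i\leq q$, where $k_i=\rk W_i$. By \eqref{eq:Ek},
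\[
e^{\mu_i}=\left(\frac{\det Y_{>k_{i-1}}}{\det Y_{>k_i}}\right)^{1/n_i},
\qquad
d_{W_q}-\log\det Y=-\log\det Y_{>k_q}.
\]
By Lemma \ref{lem:bergstrom}, each $-e^{\mu_i}$ is a convex function of $Y$. The function $-\log\det Y_{>k_q}$ is convex as well. A convex function of $Y=\im\tau$ is plurisubharmonic in $\tau$. Hence every term of \eqref{eq:levi} is semipositive.
\end{proof}

\section{The optimal constant}\label{sec:optimal}

For $g=1$, the measure $dd^cu$ vanishes on the horoballs $\im\gamma\tau>1$. These fill a proportion $3/\pi$ of the modular curve, and the curvature left in the gaps accounts for the difference between $12$ and $4\pi$. The same ratio separates the $2\pi$-theorem of Gromov and Thurston from the $6$-theorem of Agol \cite{Ago00} and Lackenby \cite{Lac00}. We do not know how to use the gaps for general $g$. In small dimension one can use curves instead.

\begin{Prop}\label{prop:small}
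For principally polarized abelian varieties of dimension $g\leq3$, Theorem \ref{thm:fine} holds with $12$ in place of $4\pi$, and Theorem \ref{thm:arith} holds with $12+\epsilon$ in place of $4\pi+\epsilon$.
\end{Prop}

\begin{proof}
By Proposition \ref{prop:transfer}, it suffices to treat function fields. Both sides of the inequality are additive on products and scale in the same way under finite base change. By \cite{OU73}, we may therefore assume that $A$ is the Jacobian of a stable family of curves with smooth generic fibre. For $g=1$ the two sides are equal, as in \eqref{eq:elliptic}. So let $g$ be $2$ or $3$.

Let $\nu_x$ be the number of nodes of the fibre at $x$, each node $e$ counted with its thickness $a_e$. The form $Q_x$ is $\sum_ea_e\xi_e^2$ on the first homology of the dual graph, where $\xi_e$ is the coefficient of the edge $e$. The nonzero $\xi_e$ form a unimodular system of rank $r=r_x\leq3$. Every such system is contained in the root system of type $A_r$. So in a suitable basis,
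\[
Q_x=\sum_{0\leq i<j\leq r}a_{ij}(y_i-y_j)^2,\qquad y_0=0,\quad a_{ij}\geq0,\quad\sum a_{ij}\leq\nu_x.
\]
The symmetric group on $r+1$ letters acts through $\GL_r(\bZ)$ and permutes the $a_{ij}$ transitively. By Corollary \ref{cor:concave}, replacing all $a_{ij}$ by their average does not decrease $\sigma$.

The form with all $a_{ij}=1$ has determinant $(r+1)^{r-1}$. Its lattice is semistable, since the symmetric group acts irreducibly and preserves the canonical flag. By Lemma \ref{lem:sigma}(3),
\[
\sigma(Q_x)\leq\frac{2\nu_x}{r(r+1)}\cdot r(r+1)^{(r-1)/r}=2(r+1)^{-1/r}\nu_x\leq2(g+1)^{-1/g}\nu_x.
\]
The inequality of Cornalba and Harris \cite{CH88} states that $\sum_x\nu_x\leq(8+4/g)\,h(A)$. The product $2(g+1)^{-1/g}(8+4/g)$ is less than $11.6$ for $g=2$, and less than $11.8$ for $g=3$.
\end{proof}

It remains open whether the constant $12$ is admissible in every dimension. If it is, then Corollary \ref{cor:szpiro}(1) holds with Szpiro's constant $6$.

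\end{document}
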